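\documentclass[twocolumn,prl,amssymb]{revtex4}
\usepackage{amsmath}

\def\vs{\medskip}
\def\Nr{N_\mathrm{r}}
\def\Ns{N_\mathrm{s}}
\def\Ne{N_\mathrm{e}}
\def\Ms{M_\mathrm{s}}
\def\Mc{M_\mathrm{c}}
\def\va{\mathbf{a}}
\def\vb{\mathbf{b}}
\def\vc{\mathbf{c}}
\def\vd{\mathbf{d}}
\def\vk{\mathbf{k}}
\def\vt{\mathbf{t}}
\def\ep{\varepsilon}
\def\pass{_\mathrm{pass}}
\newcommand{\av}[1]{\langle #1 \rangle}

\begin{document}

\title{Explicit privacy amplification from causality constraints\\ beyond the min-entropy rate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a fixed, efficiently computable hash function that turns Bell-violating correlations into a universally-composable key, secure against any adversary who cannot signal. Its rate is strictly larger than the min-entropy rate, the best one known so far. The same rate holds for completely unknown correlations, with exponentially small error and an arbitrarily small fraction of tests. This gives one secret bit per singlet, and a positive rate for the CHSH protocol. We also exhibit a collective attack which shows that two-universal linear hashing cannot beat our rate by more than a factor $1/(1-\ep)$, where $\ep$ is the error probability in the Bell test.
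\end{abstract}
\maketitle

Outcomes that violate a Bell inequality are partly hidden from every eavesdropper who respects no signaling. To obtain a key, this partial secrecy has to be concentrated by hashing. The step is delicate, because the eavesdropper may postpone her measurement until she knows the hash function, the public messages, and even part of the key. In this letter we give an explicit function for this task, and we show that it extracts more key than any earlier method.

\vs Key distribution from no signaling began with \cite{BHK}, and noisy protocols were first analyzed against individual attacks \cite{AGM,AMP}. Masanes \cite{M} proved that almost every fixed hash function gives composable security, and left open the construction of one. H\"anggi, Renner and Wolf \cite{HRW} reached the min-entropy rate with random linear functions; their function is explicit only for a one-bit key. These bounds involve a joint moment of all the systems, which a small sample does not control. The later analysis \cite{MRCWB}, which pays for estimating this moment, obtains $0.004$ secret bits per singlet, tolerates $2.7\%$ noise, and leaves the CHSH protocol open. Fixed functions have also been studied against quantum adversaries in \cite{FM}, where linear constructions for that setting are announced. Our rate exceeds those stated in \cite{M,HRW,MRCWB}, and it survives parameter estimation.

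\vs{\em No signaling } Alice and Bob hold $N$ pairs of systems. The eavesdropper (Eve) holds one more system, with input $z$ and outcome $e$. As in \cite{HRW,MRCWB} we assume $(2N+1)$-partite no signaling: summing the distribution over the outcome of any one system gives a result independent of that system's input. Some condition of this kind inside the laboratories is necessary \cite{HRW2}.

A {\em functional} on one pair is a linear function of its nonsignaling distribution, which need not be normalized. For example, a function of the outcomes of two given observables defines a functional through its average. If $f_1,f_2,\ldots$ act on different pairs, the value $\av{f_1f_2\cdots}$ does not depend on how each $f_i$ is written. Indeed, fixing the inputs and outcomes of all other systems leaves a nonsignaling distribution on pair $i$.

We write $f\preceq g$ if $g-f$ is a combination of outcome probabilities with nonnegative coefficients, and $|f|\preceq g$ if $\pm f\preceq g$. For functionals on disjoint sets of pairs,
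\begin{equation}\label{prod}
 |f|\preceq g,\quad |f'|\preceq g' \quad\Rightarrow\quad |ff'|\preceq gg' ,
\end{equation}
because $2(gg'\pm ff')=(g+f)(g'\pm f')+(g-f)(g'\mp f')$.

\vs{\em Nonlocality } Fix an even $n\geq4$. On each pair, Alice has the observables $V_1,V_3,\ldots,V_{n-1}$ and Bob has $V_2,V_4,\ldots,V_n$, all with values $\pm1$. Set $V_{n+1}=-V_1$. Measuring {\em link} $j$ means measuring $V_j$ and $V_{j+1}$, and there is an {\em error} if they differ. Let $w_j$ be the probability of this error, and let $d_j=(V_j-V_{j+1})/2$. As functionals,
\begin{equation}\label{tele}
 V_1=\sum_{j=1}^n d_j ,\qquad |d_j|\preceq w_j .
\end{equation}
This is the chain argument of \cite{BKP}, and its tensor power gives the XOR lemma of \cite{HRW}. Local distributions obey the Braunstein-Caves inequality $\sum_j\av{w_j}\geq1$ \cite{BC}, which for $n=4$ is the CHSH inequality. Throughout, $0<\ep<1/n$ is the error probability per link, and
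\begin{equation}\label{rate}
\begin{split}
 \kappa&=\frac{(n-1)\,\ep}{1-\ep},\qquad \rho=1-\log_2(1+\kappa),\\
 r&=(1-\ep)\,\rho .
\end{split}
\end{equation}
Note that $0<\kappa<1$.

\vs{\em Privacy amplification } Alice measures $V_1=(-1)^a$ on $\Nr$ pairs and obtains the raw key $\va$. From it she computes an $\Ns$-bit key $\vk=h(\va)$, and possibly a public message $\vc$. We use the composable criterion of \cite{M}, which requires
\begin{equation}\label{Delta}
 \Delta=\sum_{\vk,\vc}\max_z\sum_e\big|P_{\vk,\vc,e|z}-2^{-\Ns}P_{\vc,e|z}\big|
\end{equation}
to be small. The real key can be told from an ideal one with probability at most $1/2+\Delta/4$.

For independent pairs with error $\ep$, the rate $\Ns/\Nr$ proven in \cite{M} is $1-2\log_2(1+n\ep)$. The min-entropy rate, reached for $n=4$ in \cite{HRW}, is $1-\log_2(1+n\ep)$. We reach the rate $r$, which is larger than both.

Our hash function is a concatenation, in the sense of Forney \cite{Forney}. Split $\va$ into $L$ blocks $\va_i$ of $M$ bits, dropping any leftover bits. Apply to each block a binary matrix $X$ with $\Mc+\Ms\leq M$ rows, and write $X\va_i=(c_i,t_i)$. The $\Mc$-bit strings $c_i$ form the message $\vc$; without communication, $\Mc=0$. The $\Ms$-bit strings $t_i$ are read as elements of the field $\mathbb{F}_q$, with $q=2^{\Ms}>L$. Fix distinct nonzero $\alpha_1,\ldots,\alpha_L\in\mathbb{F}_q$ and an integer $1\leq D\leq L$. The key is
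\begin{equation}\label{hash}
 k_\nu=\sum_{i=1}^L\alpha_i^{\,\nu}\,t_i ,\qquad \nu=0,\ldots,L-D ,
\end{equation}
so that $\Ns=(L-D+1)\Ms$.

Let $\mathcal S$ list, with multiplicity, the supports of the vectors $pX$, where $p$ runs over the nonzero binary row vectors. For parameters $0<\zeta\leq1\leq\omega$ and $0<\tau<1$, define the single-pair functionals
\begin{equation*}
 u=1-w_1+\zeta w_1,\qquad v=\zeta w_1+\sum_{j=2}^n w_j ,
\end{equation*}
and $\beta_1=1+(\omega-1)w_1$. On one block define
\begin{equation}\label{G}
 G=2\,\omega^{-\tau M}\beta_1^{\otimes M}+\zeta^{-\tau M}\sum_{S\in\mathcal S}v^Su^{\bar S},
\end{equation}
where $v^Su^{\bar S}$ has a factor $v$ on each pair in $S$ and a factor $u$ on each other pair of the block. We write $G_i$ for $G$ on block $i$.

\vs\noindent{\bf Main result } (a) For every $X$ and every $(2\Nr+1)$-partite nonsignaling distribution, normalized or not, the key (\ref{hash}) satisfies
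\begin{equation}\label{result}
 \Delta\ \leq\sum_{J\subseteq\{1,\ldots,L\},\ |J|=D}\Big\langle\prod_{i\in J}G_i\Big\rangle .
\end{equation}
(b) For every $0<R<r$ and all large $\Nr$, a deterministic algorithm constructs in time polynomial in $\Nr$ a function of the form (\ref{hash}), with $\Mc=0$ and $\Ns\geq R\Nr$, which has the following property. If the marginal of Alice and Bob consists of independent identical pairs with $\av{w_j}\leq\ep$ for all $j$, then $\Delta\leq2^{-\Omega(\Nr)}$ for every nonsignaling extension held by Eve.

\vs Independence is assumed in (b) only for the marginal, and it is removed below. Two features of (\ref{result}) matter. The first is the split in (\ref{G}), which sets aside the blocks with unusually many errors before a union bound is taken, as Gallager did in coding theory \cite{Gallager}. This takes us past the min-entropy rate. The second is that each term involves only $D$ blocks, which makes estimation cheap. The proof uses two lemmas, whose proofs are in the Appendix. Square brackets denote indicators: for instance, $[t]$ is one if the block is mapped to $t$, and zero otherwise.

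\vs\noindent{\bf Lemma 1 } On one block there are functionals $G_{c,t}$ such that
\begin{equation*}
 \big|[c]\,([t]-1/q)\big|\preceq G_{c,t},\qquad \sum_{c,t}G_{c,t}\preceq G .
\end{equation*}

\noindent{\bf Lemma 2 } Let $M\geq3$ and $0\leq\delta'\leq1/2$, and let $H$ be the binary entropy. Call an $M$-bit string {\em confusable} if a different string of weight at most $\delta'M$ gives the same $c$. In time $2^{O(M)}$ one can find $X$ such that, for every $s$:

(i) the list $\mathcal S$ has at most $3M\,2^{\Mc+\Ms-M}\binom Ms$ sets of size $s$;

(ii) the fraction of strings of weight $s$ that are confusable is at most $3M\,2^{MH(\delta')-\Mc}$.

\vs{\em Proof of the main result } (a) Let $\Lambda_\vk\subseteq\mathbb{F}_q^L$ be the set of strings $\vt$ that (\ref{hash}) maps to $\vk$. Any $L-D+1$ columns of the Vandermonde matrix in (\ref{hash}) are independent. Hence $|\Lambda_\vk|=q^{D-1}$, and any $D-1$ coordinates are uniformly distributed over $\Lambda_\vk$. With $f_i=q[t_i]-1$ we have $[\vk]=q^{-L}\sum_{\vt\in\Lambda_\vk}\prod_i(1+f_i)$. Expand the product into the terms $f_J=\prod_{i\in J}f_i$, and group the sets of size at least $D$ by their $D$ smallest elements:
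\begin{equation*}
 \prod_i(1+f_i)=\sum_{|J|<D}f_J+\sum_{|J|=D}f_J\!\!\prod_{i>\max J}\!\!(1+f_i).
\end{equation*}
The empty set contributes $2^{-\Ns}$ to $[\vk]$. The sets with $0<|J|<D$ contribute nothing, because $f_i$ sums to zero over $t_i$. Therefore
\begin{multline}\label{expand}
 [\vc]\big([\vk]-2^{-\Ns}\big)\\
 =\sum_{\vt\in\Lambda_\vk}\sum_{|J|=D}\ \prod_{i\in J}[c_i]\big([t_i]-1/q\big)\prod_{i\notin J}\pi_i ,
\end{multline}
where $\pi_i=[c_i][t_i]$ if $i>\max J$, and $\pi_i=[c_i]/q$ otherwise. In both cases $\pi_i\succeq0$ and $\sum_{c_i,t_i}\pi_i=1$.

For fixed $e$ and $z$, Alice and Bob have an unnormalized nonsignaling distribution. On it, (\ref{expand}) takes the value $P_{\vk,\vc,e|z}-2^{-\Ns}P_{\vc,e|z}$. By Lemma 1 and (\ref{prod}), its modulus is at most the value of
\begin{equation*}
 \sum_{\vt\in\Lambda_\vk}\sum_{|J|=D}\ \prod_{i\in J}G_{c_i,t_i}\prod_{i\notin J}\pi_i .
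\end{equation*}
Summing over $e$ evaluates this on the marginal of Alice and Bob, so the dependence on $z$ disappears. Summing over $\vk$ and $\vc$ lets every $(c_i,t_i)$ run freely, which gives (\ref{result}).

(b) Take $X$ from Lemma 2. Suppose that the marginal is invariant under permutations of the pairs. Then the terms of (\ref{result}), which are nonnegative, depend on the sets $S$ only through their sizes. By Lemma 2(i) we may replace $G$ with
\begin{equation}\label{Gbar}
 \bar G=2\,\omega^{-\tau M}\beta_1^{\otimes M}+3M\,2^{\Mc+\Ms-M}\zeta^{-\tau M}\beta_2^{\otimes M},
\end{equation}
where $\beta_2=u+v=1+(2\zeta-1)w_1+\sum_{j\geq2}w_j$.

Write $\beta_1(\ep)$, $\beta_2(\ep)$ and $\bar G(\ep)$ for the numbers obtained by setting every $w_j$ equal to $\ep$. The function
\begin{equation}\label{opt}
 \zeta^{-\ep}\beta_2(\ep)=[1+(n-2)\ep]\,\zeta^{-\ep}+2\ep\,\zeta^{1-\ep}
\end{equation}
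is strictly convex in $\ln\zeta$. Its minimum is at $\zeta=(1+\kappa)/2$, and equals $2^\ep(1+\kappa)^{1-\ep}=2^{1-r}$. At $\zeta=1$ it equals $1+n\ep$, which proves
\begin{equation}\label{better}
 r>1-\log_2(1+n\ep).
\end{equation}

Fix $\zeta=(1+\kappa)/2$, so that $\beta_2$ has nonnegative coefficients. Suppose that $\Mc+\Ms\leq R'M$ for some $R'<r$. By continuity there are $\ep<\ep'<\tau$ with $2^{R'-1}\zeta^{-\tau}\beta_2(\ep')<1$. Since $\ep'<\tau$, there is also $\omega>1$ with $\omega^{-\tau}\beta_1(\ep')<1$. Hence, for some $g>0$ and all large $M$,
\begin{equation}\label{small}
 \bar G(\ep')\leq2^{-gM}.
\end{equation}

Now choose $R'<r$ and $\sigma>0$ with $(1-\sigma)R'>R$. Set $\Ms=\lceil\log_2\Nr\rceil$, $M=\lceil\Ms/R'\rceil$, $L=\lfloor\Nr/M\rfloor$ and $D=\lceil\sigma L\rceil$. Then $\Ns\geq R\Nr$ for large $\Nr$. Both $X$ and $\mathbb{F}_q$ are found in polynomial time, because $M=O(\log\Nr)$. For independent pairs, (\ref{result}) and (\ref{small}) give $\Delta\leq2^L2^{-gMD}=2^{-\Omega(\Nr)}$, since $L=o(\Nr)$. \hfill$\Box$

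\vs In \cite{M}, Bob's systems may signal to one another. Under that weaker assumption the same construction achieves every rate below $1-\log_2(1+n\ep)$, which halves the loss of \cite{M}. This is shown in the Appendix.

\vs{\em Error correction and public communication } Give Bob one more observable $V_0$. Link $0$ consists of $V_0$ and $V_1$, and $w_0$ is the probability that they differ. Bob obtains his raw key $\vb$ by measuring $V_0$. Alice publishes $\vc$ and the symbols $k_0,\ldots,k_{2D-3}$. The other $L-3D+3$ symbols are the final key.

In each block, Bob changes as few bits of $\vb_i$ as possible to match $c_i$, and computes an estimate of $t_i$. The published symbols are $2D-2$ Reed-Solomon syndromes, so he can efficiently correct up to $D-1$ wrong estimates \cite{MS}. An estimate is wrong only if $\va_i\oplus\vb_i$ is confusable or has weight above $\delta'M$. By Lemma 2(ii), the probability of this event, averaged over the permutations of the block, is at most the functional
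\begin{equation*}
 \bar F=\omega_0^{-\delta'M}\big[1+(\omega_0-1)w_0\big]^{\otimes M}+3M\,2^{MH(\delta')-\Mc}
\end{equation*}
for any $\omega_0\geq1$.

Let $\Delta'$ be the distance, in the sense of (\ref{Delta}), between the real output and an ideal one. In the ideal output the two final keys are equal, uniform, and independent of Eve and of all public messages. Eve's input may depend on both keys and on the messages. Replacing Bob's key with Alice's costs twice the probability that they differ. Publishing part of $\vk$ at most doubles $\Delta$, by the triangle inequality. Thus, for a permutation-invariant marginal,
\begin{equation}\label{total}
 \Delta'\leq2\sum_{|J|=D}\Big\langle\prod_{i\in J}\bar G_i+\prod_{i\in J}\bar F_i\Big\rangle .
\end{equation}

{\em Parameter estimation } Now let the distribution of the $N$ pairs and Eve's system be arbitrary, apart from no signaling. Fix $\gamma>0$ and the thresholds $\ep_0=\delta<1/2$ and $\ep_1=\cdots=\ep_n=\ep$. Once the systems have been delivered, Alice and Bob put the pairs in a uniformly random public order. They measure each of the first $\Ne=\lceil\gamma N\rceil$ pairs on a uniformly random link in $\{0,\ldots,n\}$, and publish the results. They abort unless, for each $j$, the number of errors on link $j$ is at most $\ep_j\Ne/(n+1)$. The other $\Nr=N-\Ne$ pairs are processed as above. After an abort, the real and ideal outputs coincide.

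Let $\av{\cdot}\pass$ refer to the unnormalized distribution of the $\Nr$ remaining pairs, jointly with the event that the test is passed. It is permutation invariant. Apply (\ref{result}) for each value of the order and the test data, and add the results. This shows that (\ref{total}) holds for the whole protocol, with $\av{\cdot}\pass$ on the right.

The size of $J$ is essential here. Independent local pairs with $\sum_{j\geq1}\av{w_j}=1$ and $\av{w_0}=0$ pass the test with probability at least $2^{-\Ne}$. For them, $\av{(1+\sum_{j\geq1}w_j)^{\otimes\Nr}}\pass\geq2^{\Nr-\Ne}$. So a bound equal to $2^{\Ns-\Nr}$ times this moment cannot certify more key bits than there are tested pairs, and the bound of \cite{M} is larger still. In contrast, a moment of few pairs is controlled by the test, much as in finite de Finetti theorems \cite{CT}.

\vs\noindent{\bf Lemma 3 } Let $f_1,\ldots,f_s$ act on distinct untested pairs, each of the form $1+\sum_{j=0}^n\lambda_jw_j$ with $0\leq\lambda_j\leq\Gamma$. For $\eta>0$, let $f_i'$ be the value of $f_i$ at $w_j=\ep_j+\eta$. Then
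\begin{multline*}
 \av{f_1\cdots f_s}\pass\leq(1-s/N)^{-s}f_1'\cdots f_s'\\
 +[1+(n+1)\Gamma]^s\exp\!\Big[-\frac{2\Ne\eta^2}{(n+1)^2}\Big].
\end{multline*}

\noindent{\bf Key distribution } Let $0<R<r-H(\delta)$. For every sufficiently small $\gamma>0$ and all large $N$, the parameters can be chosen so that the protocol runs in polynomial time, outputs at least $RN$ bits unless it aborts, and has $\Delta'\leq2^{-\Omega(N)}$ for every $(2N+1)$-partite nonsignaling distribution. Independent identical pairs with $\av{w_j}<\ep_j$ for all $j$ cause an abort with probability $2^{-\Omega(N)}$.

\vs{\em Proof } Choose $R_\mathrm{s}>R$ and $R_\mathrm{c}>H(\delta)$ with $R_\mathrm{s}+R_\mathrm{c}<r$. Set $\Ms=\lceil\log_2N\rceil$, $M=\lceil\Ms/R_\mathrm{s}\rceil$, $\Mc=\lfloor R_\mathrm{c}M\rfloor$, $L=\lfloor\Nr/M\rfloor$ and $D=\lceil\sigma L\rceil$, where $\sigma$ is fixed below. Then (\ref{small}) holds for some $\ep'>\ep$.

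Choose $\delta'\in(\delta,1/2)$ with $H(\delta')<R_\mathrm{c}$, and $\eta>0$ with $\ep+\eta\leq\ep'$ and $\delta+\eta<\delta'$. For $\omega_0$ slightly above one, both terms of $\bar F$ at $w_0=\delta+\eta$ decay exponentially in $M$. After decreasing $g$, their sum is at most $2^{-gM}$.

Expand each product in (\ref{total}) into $2^D$ terms, and apply Lemma 3 with $s=MD$. This gives
\begin{equation*}
 \Delta'\leq2^{L+2}\left\{\frac{2^{-gs}}{(1-s/N)^s}+C^s\exp\!\Big[-\frac{2\gamma N\eta^2}{(n+1)^2}\Big]\right\},
\end{equation*}
where $C>1$ does not depend on $N$, $\gamma$ or $\sigma$. For large $N$ we have $s\leq2\sigma N$ and $s=\Omega(N)$. Take $\sigma$ so small that $-\log_2(1-2\sigma)\leq g/2$ and $2\sigma\ln C\leq\gamma\eta^2/(n+1)^2$. Then both terms in braces are $2^{-\Omega(N)}$, while $L=o(N)$.

The key length divided by $N$ tends to $(1-\gamma)(1-3\sigma)R_\mathrm{s}$, which exceeds $R$ for small $\gamma$ and $\sigma$. The claim about aborting follows from Hoeffding's inequality \cite{Hoeffding}. \hfill$\Box$

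\vs{\em The BHK protocol } Take singlets mixed with a fraction $\xi$ of white noise, measured along equally spaced directions, with $V_0$ aligned to $V_1$. Then \cite{MRCWB}
\begin{equation*}
 \ep=(1-\xi)\sin^2\frac{\pi}{2n}+\frac\xi2,\qquad \delta=\frac\xi2 .
\end{equation*}
Thresholds just above these values give every rate below $r-H(\delta)$. For $\xi=0$ this is
\begin{equation*}
 1-\frac{\pi^2}{4n\ln2}+O(n^{-2}).
\end{equation*}
Hence one secret bit per singlet is approached against general attacks. This value was announced in \cite{M}, with the estimation step deferred to \cite{MRCWB}, whose final version reaches $0.004$.

For $n=4$ and $\xi=0$ our rate is $0.342$. The formula of \cite{HRW} gives $0.335$, and \cite{M,MRCWB} give no key. For $n=6$ and $\xi=9.5\%$ we have $r\approx0.282$ and $H(\delta)\approx0.276$, so the rate is still positive.

\vs{\em A collective attack } If Eve attacks and measures each pair separately, two-universal hashing extracts $1-n\ep$ bits per pair \cite{AMP}. The upper bounds of \cite{AMP,WDH} also rest on measurements of single pairs. We now show that a joint measurement, chosen after the hash function, is strictly stronger. Let $\theta=(1-\kappa)/(1+\kappa)$, let $\|\cdot\|$ be the Hamming weight, and define
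\begin{equation*}
 \mu=2^{\rho\Nr-\Ns},\qquad U_h=\max_{\vk,\va}\sum_{\va'\in h^{-1}(\vk)}\theta^{\|\va\oplus\va'\|}.
\end{equation*}

\noindent{\bf Upper bound } There is a $(2\Nr+1)$-partite nonsignaling distribution, whose marginal consists of independent identical pairs with $\av{w_j}=\ep$ for $j=1,\ldots,n$, such that every function $h$ with $\Ns\leq\Nr$ output bits has
\begin{equation}\label{attack}
 \Delta\geq(1-\mu)/U_h .
\end{equation}
Suppose also that $\Ns\geq(\rho+g)\Nr$ with $g>0$. Then:

(i) over any two-universal family of linear functions, the average of $\Delta$ is at least $1-2^{1-g\Nr}$;

(ii) all functions $h$, except a fraction $3\cdot2^{-\Nr}$, have $\Delta\geq(1-2^{-g\Nr})\,g/3$.

\vs The proof is in the Appendix. Thus neither the typical functions of \cite{M} nor the random linear functions of \cite{HRW} can exceed the rate $\rho=r/(1-\ep)$, however they are analyzed.

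Moreover, $\rho<1-n\ep$. Indeed, $\log_2(1+\kappa)$ equals $n\ep$ at $\ep=0$ and at $\ep=1/n$. Its second derivative has the sign of $(1+\kappa)^2-(n-2)^2$, which is negative in between.

\vs{\em Conclusions } We have given an explicit fixed hash function for composable privacy amplification from no signaling, answering the question left in \cite{M}. Its rate $r$ exceeds the min-entropy rate at every error $0<\ep<1/n$. Combined with a random ordering of the pairs and a small test, it gives the key rate $r-H(\delta)$ against general attacks.

We have not determined the optimal rate. A factor $1-\ep$ separates $r$ from $\rho$, and the bound $\rho$ is proven for two-universal linear families and for almost all functions, not for every function. Whether some structured function attains $1-n\ep$ remains open.

\section{Appendix}

\noindent{\em Proof of Lemma 1.} By no signaling we may suppose that all pairs of the block are measured on link 1. Let $T$ be the set of pairs with an error. Split $\phi=[c]([t]-1/q)$ according to whether $|T|>\tau M$.

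The first part is bounded in modulus by
\begin{equation*}
 [c]\,([t]+1/q)\,\big[\,|T|>\tau M\big].
\end{equation*}
The sum of this over $c,t$ is at most $2\,\omega^{|T|-\tau M}$. As a functional, this is the first term of (\ref{G}).

For the second part, let $\chi_S$ be the product of $V_1$ over the pairs in $S$, and let $S(p)$ be the support of $pX$. Fourier expansion gives
\begin{equation}\label{fourier}
 \phi=2^{-\Mc-\Ms}\sum_p(-1)^{p\cdot(c,t)}\chi_{S(p)},
\end{equation}
where $p$ runs over the vectors whose last $\Ms$ bits are not all zero. On link 1, the product of $V_1$ and the indicator of an error is $d_1$. So, for fixed sets $S$ and $T_0$, the functional $\chi_S[T=T_0]$ is a product with the factors
\begin{equation*}
\begin{array}{ll}
 d_1 & \mbox{on } S\cap T_0,\\
 V_1-d_1=\sum_{j\geq2}d_j\quad & \mbox{on } S\setminus T_0,\\
 w_1 & \mbox{on } T_0\setminus S,\\
 1-w_1 & \mbox{elsewhere.}
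\end{array}
\end{equation*}
By (\ref{prod}) and (\ref{tele}), its modulus is bounded by the same product with each $d_j$ replaced by $w_j$. Multiply this bound by $\zeta^{|T_0|-\tau M}$, which is at least one when $|T_0|\leq\tau M$, and sum over all $T_0$. We get
\begin{equation*}
 \Big|\chi_S\big[\,|T|\leq\tau M\big]\Big|\preceq\zeta^{-\tau M}v^Su^{\bar S}.
\end{equation*}
By (\ref{fourier}), the second part of $\phi$ is bounded by $2^{-\Mc-\Ms}$ times the second term of (\ref{G}). Let $G_{c,t}$ be the sum of the bounds on the two parts. There are $2^{\Mc+\Ms}$ values of $(c,t)$, so the lemma follows. \hfill$\Box$

\vs\noindent{\em Proof of Lemma 2.} Let $X$ be a uniformly random Toeplitz matrix. Then $X\vd$ is uniform for every nonzero column $\vd$ \cite{MNT}. By transposition, $pX$ is uniform for every nonzero row $p$. So the number in (i) has mean at most $2^{\Mc+\Ms-M}\binom Ms$. There are at most $2^{MH(\delta')}$ strings of weight at most $\delta'M$, so the fraction in (ii) has mean at most $2^{MH(\delta')-\Mc}$.

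By Markov's inequality, each of the $2(M+1)$ conditions fails with probability at most $1/(3M)$. Since $2(M+1)<3M$, some $X$ satisfies all of them. There are fewer than $4^M$ candidates, and each is checked in time $2^{O(M)}$. \hfill$\Box$

\vs\noindent{\em Proof of Lemma 3.} Imagine that all $N$ pairs are measured on independent uniform links before the order is drawn. Let $E_{pj}=1$ if pair $p$ is measured on link $j$ and gives an error, and $E_{pj}=0$ otherwise. Let $\hat f_i(p)$ be $f_i$ with each $w_j$ replaced by $(n+1)E_{pj}$, so that $1\leq\hat f_i\leq1+(n+1)\Gamma$. Let $p_i$ be the pair that the random order assigns to $f_i$. By no signaling, $\av{f_1\cdots f_s}\pass$ is the mean of $[\mathrm{pass}]\prod_i\hat f_i(p_i)$.

Condition on all the $E_{pj}$, and let $\bar E_j=N^{-1}\sum_pE_{pj}$. Suppose that $\bar E_j>(\ep_j+\eta)/(n+1)$ for some $j$. The tested pairs are a uniform sample without replacement. By Hoeffding's inequality \cite{Hoeffding}, the test is passed with probability at most $\exp[-2\Ne\eta^2/(n+1)^2]$. This gives the second term.

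Otherwise, drop the factor $[\mathrm{pass}]$. There are at least $(N-s)^s$ tuples of distinct pairs. The average over them is therefore at most $(1-s/N)^{-s}$ times the average over all $N^s$ tuples. The latter factorizes, and is at most $f_1'\cdots f_s'$. \hfill$\Box$

\vs\noindent{\em Signaling among Bob's systems.} Assume only that each of Alice's systems, Bob's systems taken together, and Eve's system do not signal. Insert (\ref{fourier}) directly into (\ref{expand}). Each term is then a multiple of $\chi_S\Pi$, where $\Pi\geq0$ is a function of the raw bits outside $S$. With the pairs outside $S$ measured on link 1, we claim that
\begin{equation*}
 \av{\chi_S\Pi}=\sum_{(j_p)\in\{1,\ldots,n\}^S}\Big\langle\Pi\prod_{p\in S}d_{j_p}\Big\rangle .
\end{equation*}
To see this, group the terms by Bob's inputs. If he measures $V_j$ on pair $p$, the two links involved add up to $d_{j-1}+d_j=(V_{j-1}-V_{j+1})/2$. His outcome cancels because Alice's $p$th system does not signal. Once this is done for every $p\in S$, only Alice's outcomes remain, and their distribution is independent of Bob's inputs. The remaining sums telescope, which proves the claim.

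Bounding each $d_j$ by $w_j$, we obtain (\ref{result}) with $\zeta=1$ and without the first term of $G$. The proof of part (b) then applies, with the value $1+n\ep$ in (\ref{opt}). \hfill$\Box$

\vs\noindent{\em Proof of the upper bound.} Call a real array $Q(w,a)$, with $w,a\in\{0,1\}$, {\em admissible} if
\begin{equation*}
 Q(0,0)-Q(0,1)=(n-1)\,d,\quad d=Q(1,0)-Q(1,1).
\end{equation*}
Treat $Q$ as a signed distribution, and generate the outcomes of one pair from $(w,a)$ as follows.

On link $j$, if $w=1$, set $V_j=(-1)^a=-V_{j+1}$. If $w=0$, set $V_j=V_{j+1}$, equal to $(-1)^a$ with its sign flipped with probability $(j-1)/(n-1)$. For two observables that do not form a link, generate each $V_j$ independently, by flipping the sign of $(-1)^a$ with probability $(j-1)/n$.

In every case the average of $V_j$ is $(n+2-2j)\,d$, which is consistent with $V_{n+1}=-V_1$. Hence admissible arrays give nonsignaling outcomes. Apply these rules to each pair separately. Then any nonnegative array in the span of the products of admissible arrays gives a fully nonsignaling distribution, whose raw key is distributed as $\va$.

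Let $P(w,a)=\ep^w(1-\ep)^{1-w}/2$, and for $a'\in\{0,1\}$ let
\begin{equation*}
 Q_{a'}(w,a)=P(w,a)\,\big((-1)^w\theta\big)^{a\oplus a'}.
\end{equation*}
The array $P$ is admissible and has $\av{w_j}=\ep$; for $n=4$ it is the usual noisy PR box. The array $Q_{a'}$ is admissible because $(1-\ep)(1-\theta)=(n-1)\,\ep\,(1+\theta)$. Define
\begin{equation*}
 Q_{h,\vk}=U_h^{-1}\sum_{\va'\in h^{-1}(\vk)}Q_{a'_1}\otimes\cdots\otimes Q_{a'_{\Nr}} .
\end{equation*}
By the definition of $U_h$, we have $|Q_{h,\vk}|\leq P^{\otimes\Nr}$ entry by entry. For Eve's input $z=(h,\vk)$ and outcome $e=\pm1$, take the joint array $(P^{\otimes\Nr}+e\,Q_{h,\vk})/2$. It is nonnegative, and its sum over $e$ does not depend on $z$. So it defines a $(2\Nr+1)$-partite nonsignaling distribution.

Let $p_\vk=2^{-\Nr}|h^{-1}(\vk)|$. We have
\begin{equation*}
 \sum_wQ_{a'}(w,a)=\tfrac12\big((1-2\ep)\theta\big)^{a\oplus a'}\geq0 .
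\end{equation*}
Keeping only the terms with $\va=\va'$, we see that $Q_{h,\vk}$ gives weight at least $p_\vk/U_h$ to the event $h(\va)=\vk$. Its total weight is at most $(1+\theta)^{\Nr}p_\vk/U_h$, and $1+\theta=2^\rho$. Subtracting the term with $e=-1$ from the term with $e=1$ gives
\begin{equation*}
 \sum_e\big|P_{\vk,e|z}-2^{-\Ns}P_{e|z}\big|\geq(1-\mu)\,p_\vk/U_h .
\end{equation*}
Summing over $\vk$ proves (\ref{attack}).

(i) For linear $h$, the sums that define $U_h$ run over cosets of $\ker h$. The function $\theta^{\|\vd\|}$ has nonnegative Fourier coefficients, so by Poisson summation the largest sum is the one over $\ker h$ itself; see \cite{Sullivan}. In a two-universal family, each nonzero $\vd$ lies in $\ker h$ with probability at most $2^{-\Ns}$. Hence $U_h$ has mean at most $1+\mu$. By convexity, the mean of $\Delta$ is at least $(1-\mu)/(1+\mu)\geq1-2\mu$, and $\mu\leq2^{-g\Nr}$.

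(ii) Let $h$ be uniformly random, and let $Y$ be the sum in $U_h$ for a fixed $(\vk,\va)$. Its terms are independent and lie in $[0,1]$, and its mean is $\mu$. For $y\in[0,1]$ we have $\mu^{-y}\leq1+y/\mu$, so the mean of $\mu^{-Y}$ is at most $\exp(1)<3$. By Markov's inequality, $Y>3/g$ has probability at most $3\mu^{3/g}\leq3\cdot8^{-\Nr}$. There are at most $4^{\Nr}$ choices of $(\vk,\va)$. So $U_h\leq3/g$, except with probability $3\cdot2^{-\Nr}$. \hfill$\Box$

\end{document}
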